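# A short proof of the limiting absorption principle for the reduced wave operator with cylindrical discontinuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the limiting absorption principle of Jäger and Saitō for $-\mu^{-1}\Delta$, in all dimensions $N\ge2$ at once. The proof uses one multiplier, the Hahn–Banach theorem and the spectral theorem for a bounded operator. It needs only that $\mu$ is bounded above and below and is nondecreasing along rays. We also show that the weighted radiation estimate on which the original proof rests is false, and we give a correct radiation condition.

## 1. Introduction

Let $N\ge2$, $r=|x|$ and $\hat x=x/r$. Let $\mu$ be measurable on $\mathbb R^N$ with $0<m\le\mu\le M$. The operator $H=-\mu^{-1}\Delta$, with domain $H^2(\mathbb R^N)$, is self-adjoint in $L^2(\mu\,dx)$. Put $R(z)=(H-z)^{-1}$. The space $L_{2,t}$ has norm $\|f\|_t=\|(1+r)^tf\|_{L^2}$, and $H^j_t$ is the corresponding Sobolev space.

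Jäger and Saitō [JS] take $\mu=\mu_\ell$ on two open sets $\Omega_\ell$ separated by a piecewise smooth surface $S$. They assume $(\mu_2-\mu_1)\,x\cdot n\ge0$ on $S$, where $n$ is the outer normal of $\Omega_1$. Since $\nabla\mu=(\mu_2-\mu_1)n\,dS$, this is a special case of

$$x\cdot\nabla\mu\ge0\quad\text{as a distribution.}\tag{H}$$

**Theorem 1.** *Assume (H) and let $\delta>1/2$.*

**(a)** *For nonreal $z$,*
$$\|\nabla R(z)f\|_{-\delta}+|z|^{1/2}\|R(z)f\|_{-\delta}\le C\|f\|_\delta .$$
*The constant depends only on $N,m,M,\delta$ and, if $N=2$, on a positive lower bound for $|z|$.*

**(b)** *For every $\lambda>0$, the limits $R_\pm(\lambda)=\lim_{\eta\downarrow0}R(\lambda\pm i\eta)$ exist in the operator norm from $L_{2,\delta}$ to $H^2_{-\delta}$. In this norm $R(z)$ and $R_\pm(\lambda)$ are uniformly bounded when $|z|$ and $\lambda$ lie in a compact subset of $(0,\infty)$. They are compact as operators into $H^1_{-\delta}$.*

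**(c)** *$R_+(\lambda)f$ is the unique outgoing solution, and $R_-(\lambda)f$ the unique incoming solution, of $(-\mu^{-1}\Delta-\lambda)u=f$. These terms are defined at the end of §3.*

**(d)** *$H$ is purely absolutely continuous.*

### Relation to the original statement

Theorem 1 contains the main result of [JS] under weaker hypotheses: the limiting absorption principle ((1.10), (6.1) and (7.29) there), with the operator bounds, compactness and absolute continuity. Two accompanying assertions of [JS] need separate comment.

**The radiation condition.** Put $k=\sqrt{\lambda\mu}$. Theorem 6.1 of [JS] also says that, for $1/2<\delta\le1$, $u=R_+(\lambda)f$ is the unique solution with
$$\mathcal Du:=\nabla u+\tfrac{N-1}{2r}\hat xu-ik\hat xu\in L_{2,\delta-1}.\tag{R}$$
*This is false as stated.* In §5 we give a smooth admissible interface for which $R_+(\lambda)f$ violates (R). Part (c) is the corrected statement. In §6 we prove the true half: a solution satisfying (R), if one exists, equals $R_+(\lambda)f$. We also show there that "outgoing" is the usual averaged Sommerfeld condition when $S$ has uniformly bounded area in unit balls.

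**Continuity in $\lambda$.** Theorems 6.5(i) and 7.7(ii) of [JS] add that $R_\pm(\lambda)$ is continuous in $\lambda$. Their proof depends on the false estimate. In §6 I prove continuity for planes, cones and cylinders of bounded cross-section. I do not prove it for arbitrary interfaces, and Theorem 1 does not use it.

### Previous work and what is new

Eidus [E], Saitō [S] and Roach–Zhang [RZ] proved limiting absorption for cone-like interfaces. The simplest route I know to *uniform bounds* is the Morawetz multiplier argument of Perthame–Vega [PV1]. Fouassier [F] adapted it to a class of interfaces, leaving the radiation condition open in her setting. See [LLST] for recent bounds for repulsive potentials.

Bounds alone give only subsequential limits. The results I know that identify the limit need extra structure at infinity, such as symbol estimates [PV2] or coefficients constant outside a compact set [GPS]. Under the hypothesis of [JS], the only earlier argument I know is theirs, repeated in [JS2].

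Lemma 2 below is the Perthame–Vega estimate, proved in full with a convenient weight. The new step is §§3–4. We show that $-i\partial_r$ acts as a bounded self-adjoint operator on solutions, taken modulo functions negligible at infinity. Green's formula then forces every subsequential limit into its positive spectral subspace. Selecting waves by the sign of a flux form is an idea from periodic waveguides [KL], where the space of waves is finite-dimensional.

The proof of Theorem 1 occupies §§2–4. It needs no radiation estimate, no traces on $S$ and no separate two-dimensional theory.

## 2. The a priori estimate

Write $P_z=-\Delta-z\mu$, so that $P_zR(z)f=\mu f$. Write $u_r=\partial_ru$ and $\nabla^\perp u=\nabla u-\hat xu_r$. We use the Agmon–Hörmander spaces $B$ and $B^*$ [AH], with norms
$$\|g\|_B=\|g\|_{L^2(r<1)}+\sum_{j\ge1}2^{j/2}\|g\|_{L^2(2^{j-1}<r<2^j)},\qquad \|u\|_*^2=\sup_{T\ge1}\frac1T\int_{r<T}|u|^2 .$$
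Up to equivalence of norms, $B^*$ is the dual of $B$. For $\delta>1/2$ we have $L_{2,\delta}\subset B\subset L^2\subset B^*\subset L_{2,-\delta}$.

For compactly supported $F\in W^{1,1}$ define
$$\int F\,d\nu:=-\int\mu\,\operatorname{div}(xF)\,dx .$$
By (H) and mollification, this is nonnegative when $F\ge0$. Hence $|u|^2d\nu$ is a positive measure for $u\in H^1_{\rm loc}$, and the Cauchy–Schwarz inequality holds for $d\nu$. Put
$$\Gamma(u)=\int\frac{|\nabla^\perp u|^2\,dx+|u|^2\,d\nu}{1+r}.$$

**Lemma 2.** *Let $|z|\ge c>0$, $u\in H^2$ and $g=P_zu\in B$. Then*
$$\|\nabla u\|_*^2+|z|\,\|u\|_*^2+\Gamma(u)\le C(N,m,M,c)\,\|g\|_B^2 .$$
*If $N\ge3$, the bound for the first two terms is independent of $c$.*

*Proof.* Write $z=\kappa^2$ with $b=\operatorname{Im}\kappa\ge0$. Put $e=|\nabla u|^2+|z|\mu|u|^2$ and $X=\|\sqrt e\|_*$. For a bounded radial Lipschitz function $\theta\ge0$, multiplying the equation by $\bar\kappa\theta\bar u$ gives
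$$b\int\theta e=\int\theta'\operatorname{Im}(\bar\kappa u_r\bar u)-\operatorname{Im}\int\bar\kappa\theta g\bar u.\tag{1}$$
With $\theta=1$ this yields $b\int e\le C\|g\|_BX$.

For $T\ge1$ set
$$\phi=\frac1{T+r},\qquad \psi=r\phi,\qquad Au=\psi u_r+\frac{N-1}2\phi u .$$
Then $\psi'=T\phi^2$ and $\phi-\psi'=\psi\phi$. Integration by parts, first for $u\in C_c^\infty$ and then by density, gives
$$2\operatorname{Re}\int-\Delta u\,\overline{Au}=\int\psi'|\nabla u|^2+2\psi\phi|\nabla^\perp u|^2-(N-1)\phi^2\operatorname{Re}(u_r\bar u),$$
$$-2\operatorname{Re}\int\mu u\,\overline{Au}=\int\psi'\mu|u|^2+\int\phi|u|^2d\nu .$$
Since $-\Delta u-|z|\mu u=g+2ib\kappa\mu u$, we obtain
$$\begin{aligned}&\int\psi'e+2\int\psi\phi|\nabla^\perp u|^2+|z|\int\phi|u|^2d\nu-(N-1)\int\phi^2\operatorname{Re}(u_r\bar u)\\&\qquad=2\operatorname{Re}\int(g+2ib\kappa\mu u)\overline{Au}.\end{aligned}\tag{2}$$

Let $T\ge T_0:=\max\{1,(N-1)/\sqrt{mc}\}$. Then $(N-1)\phi^2|u_ru|\le\frac12\psi'e$ and $|Au|\le C\sqrt e$. Therefore
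$$\tfrac12\int\psi'e+2\int\psi\phi|\nabla^\perp u|^2+|z|\int\phi|u|^2d\nu\le C\|g\|_BX+Cb\int e\le C\|g\|_BX .$$
Since $\psi'\ge1/(4T)$ for $r<T$, the supremum over $T\ge T_0$ gives $X\le CT_0\|g\|_B$. Taking $T=T_0$ and using $\psi'+\psi\phi=\phi$ then bounds $\Gamma(u)$.

If $N\ge3$, every $T\ge1$ is allowed. Indeed, the last term on the left of (2) equals $\frac{N-1}2\int(-\Delta\phi)|u|^2$, and $-\Delta\phi\ge2T\phi^3/r$. So the supremum of the left side also controls $Y^2=\sup_{T\ge1}T^{-3}\int_{r<T}|u|^2$. On the right use $\|Au\|_*\le C(X+Y)$ and Hardy's inequality $\|Au\|_{L^2}\le C\|\nabla u\|_{L^2}$. This gives $X+Y\le C\|g\|_B$. ∎

## 3. Waves at infinity

Fix $\lambda>0$ and put
$$P=P_\lambda,\qquad p=-i\partial_r,\qquad \mathcal S=\{w\in B^*: Pw\in B\}.$$
For $a,w\in B^*$ and $0<\varepsilon\le1$ define
$$\langle a,w\rangle_\varepsilon=\varepsilon\int e^{-\varepsilon r}a\bar w\,dx,\qquad [w]^2=\limsup_{\varepsilon\downarrow0}\,\langle w,w\rangle_\varepsilon .$$
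We have $|\langle a,w\rangle_\varepsilon|\le C\|a\|_*\|w\|_*$, and $[w]^2$ is comparable to $\limsup_{T\to\infty}T^{-1}\int_{r<T}|w|^2$. Thus $[\,\cdot\,]$ is equivalent to the quotient norm on the Banach space $B^*/B_0^*$, where $B_0^*=\{w:[w]=0\}$. By dominated convergence, $[w]=0$ whenever $\int|w|^2/(1+r)<\infty$.

Let $w\in\mathcal S$. Interior elliptic estimates give $w\in H^2_{\rm loc}$, $\nabla w\in B^*$ and $[\nabla w]\le C[w]$. Apply Lemma 2 to $\theta(r/L)w$, where $\theta$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ beyond $2$. The terms containing derivatives of the cutoff have $B$-norm at most $CL^{-1/2}\|w\|_{H^1(r<2L)}$. Letting $L\to\infty$ gives
$$\|w\|_*+\Gamma(w)^{1/2}\le C\big(\|Pw\|_B+[w]\big).\tag{3}$$
In particular $[\nabla^\perp w]=0$.

Let $W=\{a\in B^*:\nabla a\in B^*\}$.

**Lemma 3.** *Fix $w\in\mathcal S$ and $s\ge0$. As $\varepsilon\downarrow0$, uniformly for $a$ in bounded subsets of $W$,*
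$$\langle pa,w\rangle_\varepsilon=\langle a,pw\rangle_\varepsilon+o(1),\qquad \langle pa,pw\rangle_\varepsilon=\lambda\langle\mu a,w\rangle_\varepsilon+o(1).\tag{4}$$
*If moreover $z=\lambda+2i\lambda s\varepsilon$ and $P_za\in B$, then*
$$\frac1{2i}\int e^{-\varepsilon r}\big(a\,\overline{Pw}-P_za\,\bar w\big)=\langle pa,(1+sp)w\rangle_\varepsilon+o(1).\tag{5}$$

*Proof.* Integration by parts gives three exact identities:
$$\langle pa,w\rangle_\varepsilon-\langle a,pw\rangle_\varepsilon=-i\big\langle a,(\varepsilon-\tfrac{N-1}r)w\big\rangle_\varepsilon,$$
$$\langle\nabla a,\nabla w\rangle_\varepsilon-\lambda\langle\mu a,w\rangle_\varepsilon=\langle a,Pw+\varepsilon w_r\rangle_\varepsilon,$$
$$\int e^{-\varepsilon r}\big(a\,\overline{Pw}-P_za\,\bar w\big)=i\langle pa,w\rangle_\varepsilon+i\langle a,pw\rangle_\varepsilon+\frac{z-\lambda}\varepsilon\langle\mu a,w\rangle_\varepsilon .$$
In the first, the region $r<1$ contributes $O(\varepsilon)$, because $\int_{r<1}|aw|/r\le C\|aw\|_{W^{1,1}(r<1)}$. Since $[1_{r>1}w/r]=[Pw]=[\nabla^\perp w]=0$, the first two identities give (4). Inserting (4) into the third gives (5). ∎

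The next lemma says that the radial derivative of a solution is, at infinity, almost a solution.

**Lemma 4.** *If $w\in\mathcal S$, then $\inf_{w_1\in\mathcal S}[w_r-w_1]=0$.*

*Proof.* Write $\Delta_\omega$ for the Laplacian on the unit sphere. Differentiating the equation in polar coordinates gives, for $r>0$,
$$Pw_r=\partial_r(Pw)-\frac{N-1}{r^2}w_r-\frac2{r^3}\Delta_\omega w+\lambda\big(\partial_r(\mu w)-\mu w_r\big).$$
Let $\chi=1-\theta(r/L)$ with $L\ge1$, and let $\sigma$ be the distribution $\chi Pw_r$. For $\varphi\in C_c^\infty$,
$$\sigma(\varphi)=-\int Pw\,\operatorname{div}(\chi\varphi\hat x)-(N-1)\int\frac{\chi w_r\varphi}{r^2}+\int\frac\chi r\Big(2\nabla^\perp w\cdot\nabla^\perp\varphi\,dx+\lambda w\varphi\,d\nu\Big).$$
The quantities $\|Pw\|_B$, $\|1_{r>1}r^{-2}w_r\|_B$ and $\Gamma(w)^{1/2}$ are finite. Let $\tau_L$ be the sum of their tails over $r\ge L$, so that $\tau_L\to0$. By Cauchy–Schwarz and Lemma 2,
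$$|\sigma(\varphi)|\le C\tau_L\big(\|\varphi\|_*+\|\nabla\varphi\|_*+\Gamma(\varphi)^{1/2}\big)\le C\tau_L\|P\varphi\|_B .$$
By Hahn–Banach, the functional $P\varphi\mapsto\sigma(\varphi)$ extends to $B$. So there is $v\in B^*$ with $Pv=\sigma$ and $\|v\|_*\le C\tau_L$.

Put $w_1=\chi w_r-v$. Then $Pw_1=-2\nabla\chi\cdot\nabla w_r-(\Delta\chi)w_r$ is in $L^2$ and has compact support. Hence $w_1\in\mathcal S$, and $[w_r-w_1]\le C\tau_L$. ∎

Let $\mathcal K$ be the closure of the image of $\mathcal S$ in $B^*/B_0^*$.

**Lemma 5.** *The limit $\langle a,w\rangle=\lim_{\varepsilon\downarrow0}\langle a,w\rangle_\varepsilon$ exists on $\mathcal K$ and makes it a Hilbert space. On $\mathcal K$, $p$ induces a self-adjoint operator with $\sqrt{\lambda m}\le|p|\le\sqrt{\lambda M}$. For $a,w\in\mathcal S$,*
$$\langle pa,w\rangle=\frac1{2i}\int\big(a\,\overline{Pw}-Pa\,\bar w\big).\tag{6}$$

*Proof.* By (4), $\lambda m[w]^2\le[pw]^2\le\lambda M[w]^2$ on $\mathcal S$. By Lemma 4, $p$ therefore extends to a map $\mathcal K\to\mathcal K$ with the same bounds.

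For $a,w\in\mathcal S$, (4) and (5) with $s=0$ show that $\langle pa,w\rangle_\varepsilon$ and $\langle a,pw\rangle_\varepsilon$ both converge to the right side of (6). By density they have a common limit for all $a,w\in\mathcal K$.

Replacing $w$ by $pw$, we see that $\lim\langle pa,pw\rangle_\varepsilon$ exists. It is an inner product on $\mathcal K$ whose norm is equivalent to $[\,\cdot\,]$. For this inner product $p$ is self-adjoint and satisfies $\|pw\|\ge c\|w\|$, so it is onto. Hence $\lim\langle a,w\rangle_\varepsilon$ exists for all $a,w\in\mathcal K$, and the remaining claims follow. ∎

**Definition.** A function $w\in\mathcal S$ is *outgoing* if its class in $\mathcal K$ lies in the positive spectral subspace of $p$. It is *incoming* if its class lies in the negative spectral subspace.

## 4. Proof of Theorem 1

**Bounds and compactness.** Lemma 2 gives (a). Summing the interior elliptic estimate over unit cubes gives
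$$\|u\|_{H^2_{-\delta}}\le C\big(\|u\|_{-\delta}+\|\Delta u\|_{-\delta}\big).\tag{7}$$
Hence $R(z):B\to H^2_{-\delta'}$ is bounded for every $\delta'>1/2$, uniformly for $|z|$ in compact subsets of $(0,\infty)$. For $\delta'<\delta$, the embedding $H^2_{-\delta'}\subset H^1_{-\delta}$ is compact by Rellich's theorem.

Fix $f\in L_{2,\delta}$. Every sequence $\eta_j\downarrow0$ thus has a subsequence along which $u_j=R(\lambda+i\eta_j)f$ converges in $H^1_{-\delta}$. The $u_j$ are bounded in $W$, so the limit $u$ belongs to $\mathcal S$, and $Pu=\mu f$.

**Every such limit is outgoing.** Fix $w\in\mathcal S$ and $s>0$. Apply (5) with $a=u_j$ and $\varepsilon=\eta_j/(2\lambda s)$. The $u_j$ are bounded in $B^*$ and converge locally, and $Pw\in B$. So by (6) the left side tends to $\langle pu,w\rangle$. Cauchy–Schwarz on the right side gives
$$|\langle pu,w\rangle|\le C\,[(1+sp)w],\tag{8}$$
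with $C$ independent of $s$ and $w$. By density, (8) holds for all $w\in\mathcal K$.

Partition $[-\sqrt{\lambda M},-\sqrt{\lambda m}]$ into at most $n$ intervals $I$ of length $O(1/n)$. For each $I$ take $w=1_I(p)u$, and choose $s$ with $-1/s\in I$. Then (8) gives $\sqrt{\lambda m}\,[w]^2\le C[w]/n$, so $[w]^2\le C/n^2$. Summing over the intervals,
$$[1_{(-\infty,0)}(p)u]^2\le C/n .$$
Letting $n\to\infty$ shows that $u$ is outgoing.

**Outgoing solutions are unique.** If $w$ is outgoing and $Pw=0$, then (6) gives $0=\langle pw,w\rangle\ge\sqrt{\lambda m}\,[w]^2$. By (3), $w=0$.

It follows that $R(\lambda+i\eta)f$ converges in $H^1_{-\delta}$ to the unique outgoing solution, which we call $R_+(\lambda)f$. Complex conjugation reverses the signs of $\eta$ and $p$, and gives the same result for $R_-(\lambda)$. Both limits inherit the bounds into $H^2_{-\delta'}$, so they are compact into $H^1_{-\delta}$. This proves (c).

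**Convergence in norm.** Let $z_j=\lambda+i\eta_j\to\lambda$, and let $f_j$ be bounded in $L_{2,\delta}$. We must show that $(R(z_j)-R_+(\lambda))f_j\to0$. By passing to a subsequence and subtracting the weak limit, we may assume $f_j\rightharpoonup0$. Then $R_+(\lambda)f_j\to0$ in $H^1_{-\delta}$, by compactness.

For $h\in L_{2,\delta}$, in the inner product of $L^2(\mu\,dx)$,
$$(R(z_j)f_j,h)=(f_j,R(\bar z_j)h)\to0,$$
because $R(\bar z_j)h$ converges in $L_{2,-\delta}$. The sequence $R(z_j)f_j$ is precompact in $H^1_{-\delta}$, so it too tends to $0$ there. Finally, (7) and
$$-\Delta\big(R(z)-R_+(\lambda)\big)=\mu\big(zR(z)-\lambda R_+(\lambda)\big)$$
upgrade the convergence to $H^2_{-\delta}$. This proves (b).

**Absolute continuity.** By (a) and Stone's formula, the spectral measure of each $f\in L_{2,\delta}$ has a locally bounded density on $(0,\infty)$. Such $f$ are dense. Also $H\ge0$, and $\ker H=0$ because an $L^2$ harmonic function vanishes. This proves (d). ∎

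## 5. The weighted radiation condition is false

**Proposition 6.** *Let $N\ge2$, $0<\mu_1<\mu_2$ and $\lambda>0$. There are a smooth connected interface satisfying the hypotheses of [JS] and an $f\in L_{2,1}$ such that $u=R_+(\lambda)f$ satisfies*
$$\int_{r>2}r^{-1}|\mathcal Du|^2\,dx=\infty .$$
*In particular, (R) fails for every $\delta\in(1/2,1]$.*

*Proof.* Let $\vartheta\in[0,\pi]$ be the angle between $x$ and the positive $x_N$-axis, and let $I_j=[4^{-j},2\cdot4^{-j}]$ for $j\ge1$. Choose nonzero smooth functions $a_j$ on the unit sphere, supported where $\vartheta\in I_j$, with $\|a_j\|_{H^2}\le2^{-j}$. Then choose $3\le T_j\uparrow\infty$ with $\|a_j\|_{L^2}^2\log(T_j/2)\ge1$.

Let $\rho:(0,\pi]\to[3,\infty)$ be smooth, nonincreasing, constant near $\pi$ and equal to $T_j$ on $I_j$. Put $\rho(0)=\infty$, and
$$\Omega_1=\{r<\rho(\vartheta)\},\qquad\Omega_2=\{r>\rho(\vartheta)\}.$$
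The interface is smooth and connected, and $x\cdot n>0$ on it.

Put $k_\ell=\sqrt{\lambda\mu_\ell}$ and $c_\pm=\frac12(1\pm k_2/k_1)$. Define the $C^1$ function
$$v_j(r)=\begin{cases}c_+e^{ik_1(r-T_j)}+c_-e^{-ik_1(r-T_j)},&r\le T_j,\\ e^{ik_2(r-T_j)},&r\ge T_j.\end{cases}$$
Let $u_j=\chi(r)r^{-(N-1)/2}v_j(r)a_j(\hat x)$, where $\chi$ is smooth, vanishes for $r<1$ and equals $1$ for $r>2$. For $r>2$,
$$Pu_j=r^{-(N+3)/2}\,v_j\,\Big(\tfrac{(N-1)(N-3)}4-\Delta_\omega\Big)a_j .$$
So $f_j=\mu^{-1}Pu_j$ satisfies $\|f_j\|_1\le C2^{-j}$, however large $T_j$ is.

Since $[pu_j-k_2u_j]=0$, the function $u_j$ is outgoing, and $u_j=R_+(\lambda)f_j$. Hence $f=\sum f_j$ lies in $L_{2,1}$, and $u=R_+(\lambda)f=\sum u_j$.

For $\vartheta\in I_j$ and $2<r<T_j$ we have $|\hat x\cdot\mathcal Du|=(k_2-k_1)r^{-(N-1)/2}|a_j|$. Therefore
$$\int_{r>2}r^{-1}|\mathcal Du|^2\ge(k_2-k_1)^2\sum_j\|a_j\|_{L^2}^2\log(T_j/2)=\infty.\qquad∎$$

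By Fatou's lemma, the radiation estimates of [JS, Theorems 4.1 and 7.2] fail too. The error is in their identity (3.7), which is applied with a weight $\varphi=\xi(r)/\sqrt\mu$ that jumps across $S$. The identity omits interface terms, among them
$$\sum_\ell\int_{\partial\Omega_\ell}\varphi\Big(\operatorname{Re}(\partial_nu\,\bar u_r)-\tfrac12|\nabla u|^2\,\hat x\cdot n\Big)dS .$$
These cancel when $\varphi$ is continuous, but not in general.

## 6. Complements

This section is not needed for Theorem 1.

### Comparison with Sommerfeld's condition

The averaged condition of Roach and Zhang [RZ] is
$$\lim_{T\to\infty}\frac1T\int_{r<T}|\nabla u-ik\hat xu|^2=0.\tag{S}$$

**Proposition 7.** *Let $\mu$ be as in [JS], and let $f\in L_{2,\delta}$ with $\delta>1/2$.*

*(i) If $u\in H^2_{\rm loc}$ solves $Pu=\mu f$ and satisfies (R) or (S), then $u=R_+(\lambda)f$.*

*(ii) If $S$ has uniformly bounded area in unit balls, then $R_+(\lambda)f$ satisfies (S).*

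*Proof.* (i) Let $d$ be the radial component of the vector field in (R) or (S). Then $d\in B_0^*$ and $k|u|^2=\operatorname{Im}(u_r\bar u)-\operatorname{Im}(d\bar u)$. Green's formula gives $\operatorname{Im}\int_{r=t}u_r\bar u=-\operatorname{Im}\int_{r<t}\mu f\bar u$. Hence
$$\frac1T\int_{r<T}k|u|^2\le\big(\|d\|_*+\|\mu f\|_B\big)\,\|1_{r<L}u\|_*\qquad(1\le T\le L).$$
Take the supremum over $T$ and let $L\to\infty$. This gives $u\in\mathcal S$, and then $[pu-ku]=0$.

As $k$ takes only two values, $k=\alpha+\beta k^2$ with $\alpha=k_1k_2/(k_1+k_2)$ and $\beta=1/(k_1+k_2)$. For $w=1_{(-\infty,0)}(p)u$, (4) and density give
$$0\ge\langle pu,w\rangle=\alpha\langle u,w\rangle+\beta\langle pu,pw\rangle\ge\alpha[w]^2 .$$
So $u$ is outgoing, and $u=R_+(\lambda)f$.

(ii) The mollifications $\mu_\tau$ tend to $\mu$ in $L^q$, uniformly over unit cubes, for every $q<\infty$. For $w\in\mathcal S$, the Hölder and Sobolev inequalities give $\mu_\tau w\to\mu w$ in $B^*$. Thus $d=k^2w-p^2w$, with $p^2$ taken in $\mathcal K$, is a $[\,\cdot\,]$-limit of elements of $W$.

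By (4), extended to $w\in\mathcal K$ by density, $\langle a,d\rangle_\varepsilon\to0$ for every $a\in W$. Hence $[d]=0$, so $p^2$ acts on $\mathcal K$ as multiplication by $k^2$. By polynomial approximation, $|p|$ acts as multiplication by $k$. For outgoing $u$ this gives $[pu-ku]=0$. Together with $[\nabla^\perp u]=0$, this is (S). ∎

### Continuity up to the real axis

Under (H) alone, Theorem 1(b) and Baire's theorem show that $R_\pm(\lambda)$ is norm continuous at every point of a dense $G_\delta$ subset of $(0,\infty)$. For the standard geometries it is continuous everywhere.

**Proposition 8.** *Assume (H) and one of the following:*

*(i) $\mu$ is homogeneous of degree $0$ about some point, as for a plane or a cone;*

*(ii) $\mu=M$ outside a slab $|x_1|\le h$, as for a cylinder $\Omega_1$ of bounded cross-section with $\mu_1<\mu_2$.*

*Then $R(z):L_{2,\delta}\to H^2_{-\delta}$ extends norm continuously to each set $\{\operatorname{Re}z>0,\ \pm\operatorname{Im}z\ge0\}$.*

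*Proof.* It suffices to show that $R(z_j)f\to R_+(\lambda)f$ whenever $z_j\to\lambda$ with $\operatorname{Im}z_j>0$. The norm argument of §4 then applies unchanged.

(i) Move the centre to the origin and put $U_tf(x)=f(tx)$. Then $R(t^2z)=t^{-2}U_tR(z)U_t^{-1}$. Write $z_j=t_j^2(\lambda+i\eta_j)$, and use Theorem 1(b) and the strong continuity of $U_t$.

(ii) Apply (2) to $u=R(z_j)f$. Use $4b|\kappa|\mu\psi|uu_r|\le2\sqrt M\,b\psi e$, and then (1) with $\theta=\psi$. Completing the square gives, uniformly in $j$,
$$\int\psi'|u_r-i\kappa\sqrt M\,u|^2\le|z_j|\int\psi'(M-\mu)|u|^2+C\|\psi f\|_B+C/T.\tag{9}$$
This inequality passes to any subsequential limit $u\in\mathcal S$, with $\kappa=\sqrt\lambda$.

In a wider slab $|x_1|\le h'$ we have $|\partial_1u|\le|\nabla^\perp u|+h'|u_r|/r$, so $[1_{|x_1|\le h'}\partial_1u]=0$. The one-dimensional inequality
$$\int_{-h}^h|u|^2dx_1\le\frac{2h}{h'}\int_{-h'}^{h'}|u|^2dx_1+8hh'\int_{-h'}^{h'}|\partial_1u|^2dx_1$$
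then gives $[1_{|x_1|\le h}u]^2\le Ch/h'$. Letting $h'\to\infty$ shows that $[1_{|x_1|\le h}u]=0$.

So the right side of (9) tends to $0$ as $T\to\infty$. Thus $[pu-\sqrt{\lambda M}\,u]=0$. Hence $u$ is outgoing and equals $R_+(\lambda)f$. ∎

## References

[AH] S. Agmon, L. Hörmander, *Asymptotic properties of solutions of differential equations with simple characteristics*, J. Analyse Math. 30 (1976), 1–38.

[E] D. Eidus, *The limiting absorption and amplitude principles for the diffraction problem with two unbounded media*, Comm. Math. Phys. 107 (1986), 29–38.

[F] E. Fouassier, *Morrey–Campanato estimates for Helmholtz equations with two unbounded media*, arXiv:math/0502290.

[GPS] I. G. Graham, O. R. Pembery, E. A. Spence, *The Helmholtz equation in heterogeneous media: a priori bounds, well-posedness, and resonances*, arXiv:1801.08095.

[JS] W. Jäger, Y. Saitō, *On the spectrum of the reduced wave operator with cylindrical discontinuity*, Forum Math. 9 (1997), 29–60; arXiv:math/9902085. Numbering follows the arXiv version.

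[JS2] W. Jäger, Y. Saitō, *The reduced wave equation in layered materials*, Osaka J. Math. 34 (1997), 267–301.

[KL] A. Kirsch, A. Lechleiter, *The limiting absorption principle and a radiation condition for the scattering by a periodic layer*, SIAM J. Math. Anal. 50 (2018), 2536–2565.

[LLST] A. Larraín-Hubach, Y. Li, J. Shapiro, J. Tiller, *Resolvent bounds for repulsive potentials*, Pacific J. Math. 343 (2026); arXiv:2502.05614.

[PV1] B. Perthame, L. Vega, *Morrey–Campanato estimates for Helmholtz equations*, J. Funct. Anal. 164 (1999), 340–355.

[PV2] B. Perthame, L. Vega, *Energy concentration and Sommerfeld condition for Helmholtz equation with variable index at infinity*, arXiv:math/0607801.

[RZ] G. Roach, B. Zhang, *On Sommerfeld radiation conditions for the diffraction problem with two unbounded media*, Proc. Roy. Soc. Edinburgh 121A (1992), 149–161.

[S] Y. Saitō, *A remark on the limiting absorption principle for the reduced wave equation with two unbounded media*, Pacific J. Math. 136 (1989), 183–208.
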